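\documentclass[11pt,leqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{org-not}{Organization and Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lgp}{\mathcal{L}_\mathrm{gp}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\Zent}{Z}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Finite axiomatizability of Sylow rank and dimension]{Finite
axiomatizability of Sylow rank and dimension in arbitrary profinite groups}
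\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conte and Klopsch proved that, for a finite set of primes $\pi$, the rank of a pro-$\pi$ group and the ranks and dimensions of its Sylow subgroups can be prescribed by one $\exists\forall\exists$-sentence in the language of groups. We remove the restriction to pro-$\pi$ groups from the assertions about Sylow subgroups, and we reduce the quantifier complexity to the minimum.

Let $p$ be a prime and let $r,d\ge0$. We construct an $\forall\exists$-sentence which holds in an arbitrary profinite group if and only if its Sylow pro-$p$ subgroups have rank at most $r$ and dimension at most $d$. Among pro-$\pi$ groups, having rank at most $r$ is also an $\forall\exists$-property. Exact values of these invariants are therefore expressed by the conjunction of an $\forall\exists$-sentence and an $\exists\forall$-sentence. Neither kind of sentence suffices on its own.
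\end{abstract}

\maketitle

\section{Introduction}

Nies, Segal and Tent~\cite{NST} began the systematic study of what a single sentence in the first-order language $\Lgp$ of groups can say about a profinite group~$G$. One of the invariants they considered is the Pr\"ufer rank
\[
  \rk(G)=\sup\{\dd(H)\mid H\le_\mathrm{c}G\},
\]
where $\dd(H)$ is the least number of topological generators of~$H$. For a prime $p$, the $p$-rank $\rk_p(G)$ is the rank of a Sylow pro-$p$ subgroup of~$G$. When it is finite, this subgroup is $p$-adic analytic, and we write $\dim_p(G)$ for its dimension.

By \cite[Proposition~5.1]{NST}, one sentence determines the rank of a pro-$p$ group up to a logarithmic factor. Conte and Klopsch~\cite[Theorems~1.1 and~1.2]{CK} obtained an exact result: if $\pi$ is a finite set of primes, then any finite values of $\rk(G)$, $\rk_p(G)$ and $\dim_p(G)$, for $p\in\pi$, can be prescribed by an $\exists\forall\exists$-sentence \emph{within the class of pro-$\pi$ groups}. To our knowledge this is the strongest result of its kind so far.

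Their method rests on the fact that a pro-$\pi$ group of bounded rank has a pronilpotent normal subgroup of bounded index. Nothing similar holds for general profinite groups of bounded $p$-rank. Such a group may have an arbitrary normal pro-$p'$ subgroup, so it need not be finitely generated, and it may have arbitrarily large simple composition factors of order divisible by~$p$. Our main theorem shows that nevertheless no hypothesis on the group is needed.

\begin{teor}\label{thm:rank}
Let $p$ be a prime and let $r\in\N_0$. There is an $\forall\exists$-sentence $\varrho_{p,r}$ in $\Lgp$ such that, for every profinite group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rk_p(G)\le r$.
\item[(ii)] $G\models\varrho_{p,r}$.
\end{enumerate}
\end{teor}

This appears to be new even for finite groups, where $\rk_p$ is the sectional $p$-rank. For comparison, solubility of finite groups can be expressed by a sentence~\cite{Wi}, whereas nilpotency cannot~\cite{CW}. There is a companion result for the dimension.

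\begin{teor}\label{thm:dim}
Let $p$ be a prime and let $r,d\in\N_0$. There is an $\forall\exists$-sentence $\tau_{p,r,d}$ in $\Lgp$ such that, for every profinite group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rk_p(G)\le r$ and $\dim_p(G)\le d$.
\item[(ii)] $G\models\tau_{p,r,d}$.
\end{enumerate}
\end{teor}

For the rank $\rk(G)$ itself, a restriction to finitely many primes is unavoidable; see \cite[Proposition~3.3]{CK}. Here we improve the quantifier complexity.

\begin{cor}\label{cor:pi}
Let $\pi$ be a finite set of primes and let $r\in\N_0$. There is an $\forall\exists$-sentence which holds in a pro-$\pi$ group $G$ if and only if $\rk(G)\le r$.
\end{cor}

An exact value is specified by one upper bound together with the failure of the next smaller one. Hence any finite values of $\rk_p(G)$ and $\dim_p(G)$, for finitely many primes $p$, can be prescribed among all profinite groups by the conjunction of an $\forall\exists$-sentence and an $\exists\forall$-sentence. Likewise, the $\exists\forall\exists$-sentences of \cite{CK} can be replaced by such conjunctions. This is optimal already for abelian pro-$p$ groups: for $r\ge2$, having rank exactly $r$ is neither an $\forall\exists$- nor an $\exists\forall$-property; see Proposition~\ref{prop:optimal}.

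The main difficulty is to gain first-order control over the largest normal $p$-nilpotent subgroup $K(G)=\mathrm{O}_{p',p}(G)$ without any prior information about~$G$. We do so by asking for $p$-power roots of commutators inside bounded products of conjugates of their entries. One outcome is the following.

\begin{teor}\label{thm:radical}
Let $p$ be a prime and let $r\in\N$. There are an $\forall\exists$-formula $\kappa(u)$ in $\Lgp$ and an integer $j \ge 0$ such that the following hold for every profinite group~$G$.
\begin{enumerate}
\item[(i)] Every element of $G$ that satisfies $\kappa$ lies in $K(G)$.
\item[(ii)] If $\rk_p(G)\le r$, then every element of $K(G)^{p^j}$ satisfies $\kappa$.
\end{enumerate}
\end{teor}

With the help of $\kappa$ we force $K(G)$ to be open. We then pass to a definable local subgroup $H$ that contains a Sylow pro-$p$ subgroup of $G$, and use a second root condition to bound the exponent of $H/K(H)$. At that point the group-theoretic results of Conte and Klopsch become applicable.

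\begin{rem}
The proofs depend on the classification of finite simple groups, both directly and through the width theorems of Nikolov and Segal~\cite{NS11,NS12}. The use of such width theorems in the model theory of profinite groups goes back to Jarden and Lubotzky~\cite{JL}.
\end{rem}

\begin{org-not}
Section~\ref{sec:roots} lists the results we quote and contains the group-theoretic lemmas. Section~\ref{sec:radical} provides the formulas that control $K(G)$ and proves Theorem~\ref{thm:radical}. Theorem~\ref{thm:rank} and Corollary~\ref{cor:pi} are proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}.

Subgroups are closed and generation is topological. We write $G^n$ for the subgroup generated by all $n$th powers, $\Phi^j(G)$ for the iterated Frattini subgroups, and $\Phi_p(G)=G'G^p$. Commutators are left-normed, and $|g|_p$ is the $p$-part of the order of~$g$. A finite group is \emph{involved} in $G$ if it is a continuous image of a subgroup of~$G$.

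For $a_1,\dots,a_t\in G$, we denote by $X_k(a_1,\dots,a_t)$ the set of products of at most $k$ conjugates of the elements $a_i^{\pm1}$. This set is closed and invariant under conjugation, maps onto the corresponding set in every quotient, and is existentially definable from the $a_i$. We freely use that $\forall\exists$-formulas are closed, up to equivalence, under conjunction, disjunction and universal quantification over existentially definable sets.
\end{org-not}

\section{Extracting roots in bounded products of conjugates}\label{sec:roots}

For $r=0$, the sentence $\forall x\,\exists y\colon x=y^p$ proves Theorems~\ref{thm:rank} and~\ref{thm:dim}, and Corollary~\ref{cor:pi} is trivial. From now on we fix a prime $p$ and $r\in\N$. \emph{Bounded} means bounded in terms of $p$ and~$r$. We use the following known results.

\smallskip

\noindent\textbf{(A)} There is an absolute constant $c\in\N$ such that, in every profinite group, $\langle a_1,\dots,a_4\rangle'\subseteq X_c(a_1,\dots,a_4)$. This is \cite[Theorem~1.2]{NS12}, applied to the finite quotients of $\langle a_1,\dots,a_4\rangle$. We put
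\[
  f=4rc.
\]

\noindent\textbf{(B)} If $G$ is a finitely generated profinite group and $n\in\N$, then $G^n$ is open, and for some $m$ every element of $G^n$ is a product of $m$ $n$th powers \cite[Corollaries~1 and~2]{NS11}.

\smallskip

\noindent\textbf{(C)} Let $S$ be a non-abelian finite simple group. Then $S$ is $2$-generated~\cite{AG}, and each of its elements is a commutator~\cite{LOST}. If $S$ is of Lie type and $1\ne u\in S$, then $S=X_k(u)$ for some $k$ depending only on the Lie rank~\cite{LL}. For a finite set of primes $\pi$ there are only finitely many simple $\pi$-groups~\cite{Ma}. Finally, let $R(S)$ be the least degree of a non-trivial irreducible projective representation of $S$ over $\overline{\F}_p$. By~\cite{LS}, we have $R(S)/(\log|S|)^2\to\infty$ as $S$ runs through the simple groups of Lie type in characteristics other than~$p$.

\smallskip

\noindent\textbf{(D)} A pro-$p$ group $B$ of rank at most $r$ has a powerful normal subgroup of bounded index. Consequently $|B:B^{p^e}|$ is bounded in terms of $p,r,e$, and there is $e'=e'(p,r,e)$ such that every element of $B^{p^{e'}}$ is a $p^e$th power in~$B$. Moreover, if $B=\langle x_1,\dots,x_r\rangle$, then every element of $B'$ has the form $[x_1,b_1]\cdots[x_r,b_r]$ with $b_i\in B$. For this and the basic properties of powerful groups see \cite[Chapters~1--3]{DDMS}.

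\smallskip

\noindent\textbf{(E)} If a profinite group $G$ of rank at most $R$ has a pronilpotent open normal subgroup $F$, then $\rk(G)=\rk(G/\Phi^{j(R)}(F))$, where $j(R)=2R+\lceil\log_2R\rceil+2$; see \cite[Corollary~2.2]{CK}. In a finitely generated powerful pro-$p$ group $U$, the equation $x^p=1$ has exactly $p^{\dd(U)-\dim U}$ solutions \cite[Theorem~1.4]{CK}.

\smallskip

We add two elementary observations.

\smallskip

\noindent\textbf{(F)} Two $p$-elements that are congruent modulo a normal pro-$p'$ subgroup are conjugate. This follows from Sylow's theorem.

\smallskip

\noindent\textbf{(G)} Let $S$ be a component, that is, a finite quasisimple subnormal subgroup. If $v$ does not centralize $S$, then $X_4(v)$ meets $S\smallsetminus\Zent(S)$. Indeed, if $S^v=S$, then $v$ acts non-trivially on $S/\Zent(S)$. Otherwise $[S,S^v]=1$, and $[v,s,s']=[s,s']$ for all $s,s'\in S$.

\begin{lem}\label{lem:root}
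For every $e\in\N$ there is $n(e)\in\N$, depending only on $p,r,e$, with the following property. Let $G$ be a profinite group with a normal pro-$p$ subgroup $F$ of rank at most~$r$. Then for all $x\in F$ and $g\in G^{n(e)}$ there is $y\in X_{4r}(x)$ with $[x,g]=y^{p^e}$.
\end{lem}

\begin{proof}
By (D) there is $n_1=n_1(p,r)$ such that $W=G^{n_1}$ centralizes $L/L^{p^2}$ for every $L\trianglelefteq G$ with $L\le F$. Let $N$ be the normal closure of $x$ in $G$ and put $B=[N,W]$. We claim that
\begin{equation}\label{eq:B}
  B\subseteq X_{4r}(x).
\end{equation}
As $N$ is generated by $r$ conjugates of $x$, (D) gives $N'\subseteq X_{2r}(x)$. Write $N/N'$ additively. The image $\overline B$ of $B$ is generated by $r$ elements $b_i=x_i(w_i-1)$, where $x_i$ is the image of a conjugate of $x$ and $w_i\in W$. For $\lambda\in\N_0^{\,r}$ put
\[
  \varphi(\lambda)=\sum\nolimits_{i=1}^r x_i(w_i^{\lambda_i}-1)\in\overline B.
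\]
Each $w\in W$ satisfies $\overline B(w-1)\subseteq p^2\overline B$. If $p^t\mid m$, the operator $1+w+\dots+w^{m-1}=\sum_{l\ge1}\binom ml(w-1)^{l-1}$ therefore acts on $\overline B/p^{t+1}\overline B$ as multiplication by~$m$. Hence
\[
  \varphi(\lambda+p^t\mu)\equiv\varphi(\lambda)+p^t\sum\nolimits_i\mu_ib_i \pmod{p^{t+1}\overline B}
  \qquad\text{for $\lambda,\mu\in\N_0^{\,r}$ and $t\ge0$.}
\]
By induction on $t$, the image of $\varphi$ is dense in $\overline B$. It lies in the image of $X_{2r}(x)$, which is closed. Thus $B\subseteq X_{2r}(x)N'$, and \eqref{eq:B} follows.

Let $e'$ be as in (D). The group $W$ permutes the cosets of $B^{p^{e'}}$ in $xB$ by conjugation, and their number is bounded in terms of $p,r,e$. So there is $n_2=n_2(p,r,e)$ such that $[x,g]\in B^{p^{e'}}$ for all $g\in W^{n_2}$. These commutators are $p^e$th powers in $B$, and we can take $n(e)=n_1n_2$.
\end{proof}

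In the presence of a normal pro-$p'$ subgroup we extract roots of the $p$-part and the $p'$-part separately.

\begin{lem}\label{lem:triple}
For every $e\in\N$ there is $j=j(p,r,e)$ with the following property. If $G$ is profinite with $\rk_p(G)\le r$ and $a_1,a_2,a_3\in K(G)^{p^j}$, then there are $y_1,y_2\in X_f(a_1,a_2,a_3)$ such that
\begin{equation}\label{eq:triple}
  [a_1,a_2,a_3]=y_1^{\,p^e}y_2^{\,p^e}=y_2^{\,p^e}y_1^{\,p^e}.
\end{equation}
\end{lem}

\begin{proof}
Bars denote images modulo $\mathrm O_{p'}(G)$; put $F=\overline{K(G)}$. Let $e'$ be as in (D), and choose $e''\in\N$ such that $|B:B^{p^{e'}}|\le p^{e''}$ for all pro-$p$ groups $B$ of rank at most~$r$. Let $p^j$ be the $p$-part of $n(e'')$. Lemma~\ref{lem:root}, applied within $F$, yields $y\in X_{4r}(a_1)$ with $[\bar a_1,\bar a_2]=\bar y^{p^{e''}}$.

Put $z=[a_1,a_2,a_3]$, $J=\langle a_1,a_2,a_3,y\rangle$ and $B=\overline{J'}$. By (A) we have $J'\subseteq X_f(a_1,a_2,a_3)$. The image of $a_3$ in the pro-$p$ group $\overline J/B^{p^{e'}}$ has at most $p^{e''}$ conjugates, so it commutes with the image of $y^{p^{e''}}$. Thus $\bar z\in B^{p^{e'}}$, and there is a $p$-element $y_0\in J'$ with $\bar z=\bar y_0^{\,p^e}$. By (F), the $p$-part of $z$ equals $y_1^{\,p^e}$ for some conjugate $y_1$ of~$y_0$. The $p'$-part of $z$ equals $y_2^{\,p^e}$ for some $y_2\in\langle z\rangle\le J'$.
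\end{proof}

The next lemma is a uniform version of a familiar finiteness property; compare \cite[Theorem~4.23]{DDMS}.

\begin{lem}\label{lem:classes}
In a profinite group of $p$-rank at most $r$, the solutions of $x^p=1$ fall into boundedly many conjugacy classes.
\end{lem}

\begin{proof}
By Sylow's theorem it suffices to treat a pro-$p$ group $P$. Choose a powerful normal subgroup $U$ of bounded index and put $U_i=U^{p^i}$ for $i \ge 0$. Let $h_i$ be the number of conjugacy classes of $P/U_i$ that contain the image of a solution. Then $h_0\le|P:U|$ and $h_{i+1}\le p^rh_i$, and by compactness it suffices to bound all~$h_i$.

The indices $|U_i:U_{i+1}|\le p^r$ are non-increasing. So all but at most $2r+3$ values of $i$ satisfy $i\ge3$ and $|U_{i-1}:U_i|=|U_{i+1}:U_{i+2}|$. We show that $h_{i+1}=h_i$ for these~$i$. The group $A=U_{i-1}/U_{i+2}$ is abelian and free over $\Z/p^3\Z$. Suppose that $b$ and $bu$ are solutions, with $u\in U_i$, and write the image of $u$ in $A$ as~$pv$. The operator $\sigma=1+b+\dots+b^{p-1}$ annihilates $pv$, whence $v\sigma\in p^2A$. As $p-\sigma$ is divisible by $b-1$, we obtain $pv\in A(b-1)+p^2A$. Therefore $b$ and $bu$ are conjugate modulo~$U_{i+1}$.
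\end{proof}

In simple groups, by contrast, the required roots will fail to exist because their order would be too large.

\begin{lem}\label{lem:simple}
There are $k_0,\beta\in\N$, depending only on $p$ and $r$, with the following property. Let $S$ be a non-abelian finite simple group of order divisible by $p$, and let $1\ne u\in S$. Then $X_{k_0}(u)$ contains a quasisimple subgroup $T$ such that the largest order $\epsilon$ of a $p$-element of $T/\Zent(T)$ exceeds~$1$, and every product $y$ of at most $f$ elements of $\bigcup_{\alpha\in\Aut(S)}T^\alpha$ satisfies
\begin{enumerate}
\item[(i)] $|y|_p\le\beta\epsilon$;
\item[(ii)] $|y|_p\le\beta$, unless $S$ is of Lie type in characteristic other than $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=4p+8$. If $S$ has bounded order or is of Lie type of bounded rank, we take $T=S$ and use~(C). For (ii), note that a group of bounded Lie rank in characteristic $p$ has a faithful representation of bounded degree in characteristic $p$.

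Let $S$ be alternating of degree greater than~$m$. For a suitable $3$-cycle $t$, the commutator $[u,t]$ is non-trivial and moves at most $6$ points. Let $T$ be the alternating group on a set of $m$ points containing these. Then $T\subseteq X_{k_0}(u)$ for bounded~$k_0$. All automorphisms of $S$ come from the symmetric group, so $y$ moves at most $fm$ points and has bounded order.

It remains to treat $S=\Omega/\Zent(\Omega)$, where $\Omega=\Omega(V)$ is a quasisimple classical group on a space $V$ over $\F_q$ with $\dim V>m$. We use standard facts from \cite[Chapter~2]{KL}. Put $s(g)=\dim V(g-1)$ for $g\in\Omega$; then $s(gh)\le s(g)+s(h)$. Lift $u$ to~$\Omega$. The elements $t$ with $s(t)\le2$ generate $\Omega$, so for one of them $v=[u,t]$ satisfies $1\le s(v)\le4$.

There is a decomposition $V=W\oplus W_0$ such that $\dim W=m$, $V(v-1)\subseteq W$ and $v$ is trivial on~$W_0$. If $V$ carries a form, we choose $W$ non-degenerate and $W_0=W^\perp$. The quasisimple group $T=\Omega(W)$, acting trivially on $W_0\ne0$, embeds in~$S$. It is absolutely irreducible on $W$ and normalized by $v$, which is not scalar on~$W$. Hence some $[v,t']$ with $t'\in T$ is non-central in~$T$. By (C), two products of boundedly many conjugates of $[v,t']^{\pm1}$ generate $T$ modulo its centre, and therefore generate~$T$. Now (A) gives $T=T'\subseteq X_{k_0}(u)$ for bounded~$k_0$.

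The automorphisms of $S$ are induced by semilinear maps and, in the linear case, duality. These preserve the function $s$, so $y$ lifts to an element $\tilde y\in\Omega$ with $s(\tilde y)\le fm$. If $p\mid q$, then $\epsilon>1$, and the $p$-part $g$ of $\tilde y$ has bounded order because $(g-1)^{fm+1}=0$.

Suppose that $p\nmid q$. The group $T$ contains a copy of $\SL_{2p}(q)$ acting naturally on a subspace of $W$, totally singular if there is a form. This copy contains a cyclic group of order $q^{2p-2}-1$ which fixes a non-zero vector and so meets $\Zent(T)$ trivially. Thus $\epsilon\ge(q^{2p-2}-1)_p>1$. On the other hand, each eigenvalue of $\tilde y$ lies in $\F_{q^i}$ for some $i\le fm$. Since
\[
  (q^{(2p-2)i}-1)_p=(q^{2p-2}-1)_p\cdot i_p,
\]
also for $p=2$, we conclude that $|y|_p\le fm\,\epsilon$.
\end{proof}

\section{Detecting the $p$-nilpotent radical}\label{sec:radical}

We now fix further constants, all depending only on $p$ and~$r$. Put
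\[
  k=4k_0\qquad\text{and}\qquad n=n(1)\cdot|\GL_r(p)|!\,,
\]
with $k_0$ from Lemma~\ref{lem:simple} and $n(1)$ from Lemma~\ref{lem:root}. By (C) we can then choose $e$ such that $p^e>\max\{\beta,2c\}$ and every simple group $S$ of Lie type in characteristic other than $p$ with $|S|\ge p^e$ satisfies
\begin{equation}\label{eq:large}
  R(S)>2(\log_2|S|)^2\quad\text{and}\quad\text{$|S|$ has a prime divisor $\ell\nmid pn$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $\kappa(u)$ be the $\forall\exists$-formula
\[
  \forall a_1,a_2,a_3\in X_k(u)\;\;\exists y_1,y_2\in X_f(a_1,a_2,a_3)\colon\;\text{\eqref{eq:triple} holds}.
\]
Assertion (ii) follows from Lemma~\ref{lem:triple}.

The formula $\kappa$ passes to quotients, so for (i) we may assume that $G$ is finite. Let $u$ satisfy $\kappa$. We must show that its normal closure $U$ is $p$-nilpotent.

Suppose first that $U$ is not $p$-soluble. After passing to a quotient, $U$ contains a minimal normal subgroup $N=S_1\times\dots\times S_t$ of $G$, with non-abelian simple factors of order divisible by~$p$. The element $u$ cannot centralize $N$; say it does not centralize~$S_1$. By (G) and Lemma~\ref{lem:simple}, the set $X_k(u)$ contains a subgroup $T\le S_1$ as described in that lemma. Every element of $T/\Zent(T)$ is a commutator, so there are $a_1,a_2,a_3\in T$ with $|[a_1,a_2,a_3]|_p\ge\epsilon>1$. The corresponding elements $y_1,y_2$ lie in $N$, and Lemma~\ref{lem:simple}(i) applies to each of their coordinates. Thus $|y_i|_p<p^e\epsilon$, and hence $|y_i^{\,p^e}|_p<\epsilon$. The two powers commute, so their product also has $p$-part of order less than $\epsilon$. This contradicts~\eqref{eq:triple}.

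Now suppose that $U$ is $p$-soluble but not $p$-nilpotent. We factor out $\Phi_p(K(U))$. By the Hall--Higman lemma \cite[VI.6.5]{Hu}, the image $M$ of $K(U)$ is a faithful $\F_p$-module for $U/M\ne1$, and $L/M=\mathrm O_{p'}(U/M)$ contains its own centralizer in~$U/M$. Since $u\notin M$, there is $v\in X_2(u)\cap(L\smallsetminus M)$. It induces a non-trivial $p'$-automorphism on $M$, so $[x,v,v,v]\ne1$ for some $x\in M$. Take $a_1=[x,v]$ and $a_2=a_3=v$. The corresponding $y_1,y_2$ lie in $L$, whose Sylow $p$-subgroup $M$ has exponent~$p$. Hence \eqref{eq:triple} expresses an element of order $p$ as a product of two commuting $p'$-elements, which is impossible.
\end{proof}

The following notation will be used twice. Let $G$ be a profinite group in which $K=K(G)$ is open. Put $Q=\mathrm O_{p'}(G)$ and $F=K/Q$, and define $D\trianglelefteq G$ by
\begin{equation}\label{eq:D}
  D/Q=\langle g\in\Cen_{G/Q}(F)\mid g\text{ is a $p'$-element}\rangle.
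\end{equation}
Then $D/Q$ is \emph{finite}. Indeed, $\Cen_{G/Q}(F)$ has an open central pro-$p$ subgroup. So its derived group is finite by Schur's theorem, and its abelianization has only finitely many $p'$-elements.

Our second formula is a relative of Wilson's solubility sentence~\cite{Wi}.

\begin{prop}\label{prop:omega}
There is an existential formula $\omega(x)$, depending only on $p$ and $r$, such that the following hold for every profinite group~$G$.
\begin{enumerate}
\item[(i)] If $x$ satisfies $\omega$, then $x\notin K(G)$, and the normal closure of $x$ contains an element of order~$p$.
\item[(ii)] If $\rk_p(G)\le r$, then there is $C\trianglelefteq G$ such that $K(G)\le C$, the group $C/K(G)$ embeds in $\GL_r(p)$, and every $x\in G\smallsetminus C$ satisfies~$\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
For a bounded number $k_1$, specified below, let $\omega(x)$ be
\[
  \exists b\colon\; b\ne1\;\land\; b^{p^2}=1\;\land\; b\in X_{k_1}([b,x]).
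\]
Bars denote images modulo $Q=\mathrm O_{p'}(G)$, and $F=\overline{K(G)}$.

(i) The witness $b$ lies in the normal closure of~$x$. If $x\in K(G)$, then the normal closure $N$ of $\bar b$ satisfies $N=[N,F]\le F$. As $F$ is a pro-$p$ group, $N=1$. So $b\in Q$, which is absurd.

(ii) Let $P$ be a Sylow pro-$p$ subgroup of $G$. As $\Phi(P)$ is open in $P$, some open normal subgroup of $G$ meets $P$ inside~$\Phi(P)$. It is $p$-nilpotent by Tate's theorem \cite[IV.4.7]{Hu}. Thus $K(G)$ is open, and we define $D$ by~\eqref{eq:D}. Let $\overline C=C/Q$ be the centralizer in $\overline G$ of all components of the finite group~$\overline D$; it contains~$F$. The Fitting subgroup of $\overline D$ lies in $F$ and is therefore central in~$\overline D$. The generalized Fitting subgroup contains its own centralizer, so $\overline C\cap\overline D\le F$. A $p'$-element of $\overline C$ acting trivially on $F/\Phi(F)$ centralizes $F$, hence lies in $\overline C\cap\overline D$ and is trivial. The kernel of the action of $\overline C$ on $F/\Phi(F)$ is thus a normal pro-$p$ subgroup of $\overline G$, and it equals~$F$. So $C/K(G)$ embeds in $\GL_r(p)$.

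Let $x\notin C$, and let $S$ be a component of $\overline D$ not centralized by~$\bar x$. Since $\mathrm O_{p'}(\overline G)=1$, the order of $S/\Zent(S)$ is divisible by~$p$. By It\^o's theorem \cite[IV.5.5]{Hu}, the group $S$ has non-central elements of order dividing $p^2$, and these generate~$S$. One of them, $\bar b$ say, is such that $[\bar b,\bar x]$ does not centralize~$S$: if $S^{\bar x}\ne S$ any of them will do, and otherwise $\bar x$ acts non-trivially on $S/\Zent(S)$. Lift $\bar b$ to a $p$-element $b$; then $b\ne1=b^{p^2}$.

As $\rk_p(S)\le r$, the alternating groups involved in $S$ have bounded degree. So $S/\Zent(S)$ has bounded order or bounded Lie rank. By (G) and (C) there are $a_1,a_2\in X_{k_2}([b,x])$, with $k_2=k_2(p,r)$, whose images generate~$S$. Then $\langle a_1,a_2\rangle'$ maps onto $S$ and so contains a $p$-element congruent to $b$ modulo~$Q$. By (A) and (F) we have $b\in X_{ck_2}([b,x])$. We take $k_1=ck_2$.
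\end{proof}

We call a profinite group $G$ \emph{constrained} if $K=K(G)$ is open and $G/K$ acts faithfully on $K/\Phi_p(K)$.

\begin{prop}\label{prop:mu}
There is an $\forall\exists$-sentence $\mu$, depending only on $p$ and $r$, such that the following hold for every profinite group~$G$.
\begin{enumerate}
\item[(i)] If $\rk_p(G)\le r$, then $G\models\mu$.
\item[(ii)] If $G$ is constrained and $G\models\mu$, then $G^n\le K(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Writing $z$ for the term $y^{-p}[x,g,g]$, we let $\mu$ be the sentence
\begin{multline*}
  \forall x,u\;\;\forall g\in X_k(u^n)\colon\\
  \omega(x)\;\lor\;\Big(\exists y\in X_{4r}([x,g])\;\;\exists w\in X_c(z,g)\colon\;[z,g]=w^{p^e}\Big).
\end{multline*}
Put $K=K(G)$ and $Q=\mathrm O_{p'}(G)$.

(i) Let $g\in G^n$, and suppose that $\omega(x)$ fails. Then $x$ lies in the subgroup $C$ of Proposition~\ref{prop:omega}. By the choice of $n$, the element $g$ centralizes $C/K$, so $[x,g]\in K$. Lemma~\ref{lem:root}, applied in $G/Q$, gives $y\in X_{4r}([x,g])$ such that $z\in Q$. Then $[z,g]$ is a $p'$-element, so it has a $p^e$th root in $\langle[z,g]\rangle$. By (A) this root lies in $X_c(z,g)$.

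(ii) Put $\Gamma=G/K$, a finite group with $\mathrm O_p(\Gamma)=1$. Choose $N\trianglelefteq_\mathrm{o}G$ with $\Phi_p(K)\le N\le K$ such that $\Gamma$ acts faithfully on $M=K/N$. Call $g\in\Gamma$ \emph{admissible} if it is a non-trivial $p'$-element lying in $X_k(u^n)$ for some $u\in\Gamma$.

Let $g$ be admissible. We apply $\mu$ to suitable lifts of $u$ and $g$ and to all $x\in K$. Here $\omega(x)$ fails and $y\in K$, so $[z,g]\equiv[x,g,g,g]$ modulo~$N$. Since $M(g-1)^3=[M,g]\ne0$, we obtain:
\begin{equation}\label{eq:powers}
  \begin{gathered}
  \text{every element of $[M,g]$ equals $w^{p^e}$}\\
  \text{for some $w\in G/N$ with $wM\in X_c(g)$.}
  \end{gathered}
\end{equation}
As $M$ has exponent $p$, it follows in particular that
\begin{equation}\label{eq:order}
  X_c(g)\subseteq\Gamma\text{ contains an element of order $p^e$.}
\end{equation}
Assume for a contradiction that $v=u^n\ne1$ for some $u\in\Gamma$.

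\smallskip

\noindent\emph{Step 1: a large component of Lie type.} By \eqref{eq:order}, no admissible element lies in $\mathrm O_{p'}(\Gamma)$. Hence $X_2(v)$ meets $\mathrm O_{p'}(\Gamma)$ trivially, so $v$ centralizes this subgroup and does not belong to it. Now $\mathrm O_{p'}(\Gamma)$ contains the Fitting subgroup of $\Gamma$, and every component whose simple quotient is a $p'$-group. Consequently $v$ fails to centralize some component $S_1$ for which $S=S_1/\Zent(S_1)$ has order divisible by~$p$. Let $E=S_1\cdots S_t$ be the product of the distinct conjugates of~$S_1$. Its centre is a $p'$-group, and $E/\Zent(E)\cong S^t$.

By (G) and Lemma~\ref{lem:simple}, the image of $X_k(v)\cap S_1$ in $S$ contains a subgroup $T$ as described there. A non-trivial $p'$-element of $T$ lifts to an admissible element of~$S_1$. We apply \eqref{eq:order} to it and consider coordinates in~$S^t$. This shows that some product of at most $c\le f$ elements of $\bigcup_\alpha T^\alpha$ has order $p^e>\beta$. By Lemma~\ref{lem:simple}(ii), the group $S$ is of Lie type in characteristic other than~$p$. As $|S|\ge p^e$, it satisfies~\eqref{eq:large}.

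With $\ell$ as in \eqref{eq:large}, choose non-central $\ell$-elements $g_i\in S_i$ and put $g=g_1\cdots g_t$. This is a non-trivial $\ell$-element, hence an $n$th power and admissible. Put
\[
  s=\dim[M,g]\qquad\text{and}\qquad\lambda=\log_2|S|.
\]

\smallskip

\noindent\emph{Step 2: a lower bound for $s$.} Let $W$ be a non-trivial composition factor of the $E$-module $M\otimes\overline{\F}_p$. Then $W=W_1\otimes\dots\otimes W_t$, with $W_i$ an irreducible $S_i$-module. Suppose that $W_i$ is non-trivial, so that $\dim W_i\ge R(S)\ge2$. The group $S_i$ is generated by at most $\lambda$ conjugates of $g_i$, and these have no common eigenvector in~$W_i$. So every eigenspace of $g_i$ in $W_i$ has codimension at least $\dim W_i/\lambda$. Diagonalizing the other $g_{i'}$, we deduce that $\dim[W,g]\ge\dim W/\lambda$.

If exactly $h\ge1$ of the $W_i$ are non-trivial, then $\dim W\ge R(S)^h\ge hR(S)$. Each $S_i$ acts non-trivially on some composition factor, because it is faithful on $M$ and not a $p$-group. So the non-trivial composition factors have total dimension at least $tR(S)$, and
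\[
  s\ge tR(S)/\lambda.
\]

\smallskip

\noindent\emph{Step 3: an upper bound for $s$.} For $w$ as in \eqref{eq:powers}, the element $\bar w=wM$ lies in $E$ and satisfies $\bar w^{p^e}=1$. There are at most $|S|^t$ such elements, since $\Zent(E)$ is a $p'$-group. The $p^e$th powers of the elements of $wM$ form a coset of
\[
  M(1+\bar w+\dots+\bar w^{p^e-1})=M(\bar w-1)^{p^e-1}.
\]
The dimension of this space is the number of Jordan blocks of $\bar w$ of size~$p^e$. As $\bar w\in X_c(g)$, we have $\dim[M,\bar w]\le cs$, so this number is at most $cs/(p^e-1)\le s/2$. Thus \eqref{eq:powers} gives $p^s\le|S|^tp^{s/2}$, whence
\[
  s\le2t\lambda.
\]
Steps 2 and 3 yield $R(S)\le2\lambda^2$, contrary to~\eqref{eq:large}.
\end{proof}

\section{Finite axiomatizability of the rank}\label{sec:rank}

For a tuple $\mathbf a=(a_1,\dots,a_r)$ in a profinite group $G$, put
\[
  H(\mathbf a)=\{g\in G\mid[a_i^{\,g},a_j]=1\text{ for }1\le i,j\le r\}.
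\]
This closed set is defined by a quantifier-free formula. Relativizing a sentence to it does not change the quantifier complexity, and the assertion that it is a subgroup is universal. The next lemma adapts a classical argument of local analysis about self-centralizing normal abelian subgroups of a Sylow subgroup.

\begin{lem}\label{lem:local}
Let $G$ be a profinite group such that $K(G)$ is open and $G$ has no subgroup isomorphic to $C_p^{\,r+1}$. Then, for some $\mathbf a$, the set $H(\mathbf a)$ is a constrained subgroup containing a Sylow pro-$p$ subgroup of~$G$.
\end{lem}

\begin{proof}
Let $K,Q,F,D$ be as in \eqref{eq:D} and let $P$ be a Sylow pro-$p$ subgroup. The group $P\cap D$ is finite. Choose $A$ maximal among the abelian normal subgroups of $P$ contained in~$P\cap D$. Then $\Cen_{P\cap D}(A)=A$, for otherwise $\Cen_{P\cap D}(A)/A$ would contain a subgroup of order $p$ normal in $P/A$, with abelian preimage. By hypothesis $A=\langle a_1,\dots,a_r\rangle$ for suitable~$a_i$.

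Put $H=\Nor_G(A)\ge P$. As $\Cen_D(A)$ is normal in $H$, it has the central Sylow subgroup $P\cap\Cen_D(A)=A$. Hence
\[
  \Cen_D(A)=A\times Q_1\qquad\text{with }Q_1\le\mathrm O_{p'}(H).
\]
If $g\in H(\mathbf a)$, then $A^g$ is a $p$-subgroup of $\Cen_D(A)$, so $A^g=A$. Thus $H(\mathbf a)=H$.

The subgroup $K(H)$ contains $A$ and $H\cap K$; in particular, it is open in~$H$. Let $h\in H$ be a $p'$-element acting trivially on $K(H)/\Phi_p(K(H))$. Then $[K(H),h]\le\mathrm O_{p'}(H)$. It follows that $[A,h]=1$ and $[H\cap K,h]\le Q$. Since $K=(H\cap K)Q$, the element $h$ centralizes $F$ and so lies in~$D$. Therefore $h\in Q_1\le\mathrm O_{p'}(H)$. The kernel of the action of $H$ on $K(H)/\Phi_p(K(H))$ is thus a pro-$p$ group modulo $\mathrm O_{p'}(H)$, and it equals~$K(H)$.
\end{proof}

\begin{lem}\label{lem:verbal}
Let $m\in\N$ and let $B$ be a finite group of exponent dividing~$m$. There is an $\forall\exists$-sentence $\psi_{B,m}$ such that, for every profinite group $G$,
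\[
  \text{$G$ does not involve $B$}\;\Rightarrow\;G\models\psi_{B,m}\;\Rightarrow\;\text{$G/G^m$ does not involve $B$.}
\]
\end{lem}

\begin{proof}
Write $B=\mathcal F/N$, where $\mathcal F$ is free profinite on a finite tuple~$\mathbf x$. By (B), the subgroup $\mathcal F^m\le N$ is open, and for some $t$ it consists of products of $t$ $m$th powers. Let $\mathcal W$ be a finite set of ordinary group words representing the cosets of $\mathcal F^m$ outside~$N$. We take for $\psi_{B,m}$ the sentence
\[
  \forall\mathbf x\;\exists y_1,\dots,y_t\colon\;\bigvee\nolimits_{w\in\mathcal W}w(\mathbf x)=y_1^{\,m}\cdots y_t^{\,m}.
\]
If $G$ does not involve $B$, then the kernel of any continuous homomorphism $\mathcal F\to G$ is not contained in~$N$. So it meets $w\mathcal F^m$ for some $w\in\mathcal W$, and the sentence holds. If $G/G^m$ involves $B$, we lift the given generators of $B$ to a tuple $\mathbf g$ in~$G$. Then $w(\mathbf g)\notin G^m$ for all $w\in\mathcal W$, and the sentence fails.
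\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Choose $\nu=\nu(p,r)$ such that, in every profinite group $G$ of $p$-rank at most $r$, both the number of classes in Lemma~\ref{lem:classes} and the index $|C:K(G)^{p^j}|$ are at most~$\nu$. Here $C$ and $j$ come from Proposition~\ref{prop:omega} and Theorem~\ref{thm:radical}; the index is bounded by~(D). Put $j_1=j(r+1)$, as in (E), and $\psi=\psi_{B,m}$ for $B=C_p^{\,r+1}$ and $m=np^{j_1}$. Let $\varrho_{p,r}$ be the conjunction of the following $\forall\exists$-sentences.
\begin{enumerate}
\item[(a)] There is no subgroup isomorphic to $C_p^{\,r+1}$.
\item[(b)] Among any $\nu+1$ solutions of $x^p=1$, two are conjugate.
\item[(c)] $\forall x_0,\dots,x_\nu\colon\;\bigvee_i\omega(x_i)\;\lor\;\bigvee_{i<i'}\kappa(x_i^{-1}x_{i'})$.
\item[(d)] For every $\mathbf a$, if $H(\mathbf a)$ is a subgroup, then $H(\mathbf a)\models\mu\land\psi$.
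\end{enumerate}

Suppose that $\rk_p(G)\le r$, that is, $G$ does not involve $C_p^{\,r+1}$. Then (a) and (b) hold. If none of $x_0,\dots,x_\nu$ satisfies $\omega$, they all lie in $C$, and two of them are congruent modulo $K(G)^{p^j}$. So (c) follows from Theorem~\ref{thm:radical}(ii). Every subgroup of $G$ has $p$-rank at most $r$, so (d) follows from Proposition~\ref{prop:mu}(i) and Lemma~\ref{lem:verbal}.

Conversely, let $G$ be any profinite group satisfying $\varrho_{p,r}$.

\smallskip

\noindent\emph{Step 1.} By (b), some open normal subgroup $V$ contains no element of order~$p$. By Proposition~\ref{prop:omega}(i), no element of $V$ satisfies~$\omega$. Now (c) and Theorem~\ref{thm:radical}(i) give $|V:V\cap K(G)|\le\nu$. So $K(G)$ is open.

\smallskip

\noindent\emph{Step 2.} By (a) and Lemma~\ref{lem:local}, there is a constrained subgroup $H=H(\mathbf a)$ containing a Sylow pro-$p$ subgroup $P$ of~$G$. By (d) and Proposition~\ref{prop:mu}(ii),
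\begin{equation}\label{eq:tame}
  H^n\le K(H).
\end{equation}

\smallskip

\noindent\emph{Step 3.} Identify $P$ with its image in $\overline H=H/\mathrm O_{p'}(H)$, and let $F\trianglelefteq_\mathrm{o}P$ be the image of~$K(H)$. By \eqref{eq:tame} we have $\overline H^{\,m}\le F^{p^{j_1}}\le\Phi^{j_1}(F)$. As $H\models\psi$, it follows that $\rk(P/\Phi^{j_1}(F))\le r$. In particular, $F$ is finitely generated, so $\Phi^{j_1}(F)$ is open in~$P$.

Assume that $\rk(P)>r$. Choose $N\trianglelefteq_\mathrm{o}P$ maximal subject to $N\le\Phi^{j_1}(F)$ and $\rk(P/N)>r$. Then $\Phi^{j_1}(F)/N$ is non-trivial and contains a normal subgroup of $P/N$ of order~$p$. Factoring it out lowers the rank by at most $1$, so $\rk(P/N)=r+1$ by maximality. But now (E), applied to $F/N\trianglelefteq P/N$, gives $r+1=\rk(P/\Phi^{j_1}(F))\le r$. This contradiction shows that $\rk_p(G)=\rk(P)\le r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
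Let $G$ be a pro-$\pi$ group satisfying $\varrho_{p,r}$ for all $p\in\pi$. By the theorem of Guralnick~\cite{Gu} and Lucchini~\cite{Lu}, a finite group whose Sylow subgroups are $r$-generated is $(r+1)$-generated. Hence $\rk(G)\le r+1$. By \cite[proof of Theorem~1.1, Step~1]{CK}, the group $G$ then has a pronilpotent open normal subgroup $F$ whose index divides a number $m_0=m_0(\pi,r)$. For $m=m_0\prod_{p\in\pi}p^{j(r+1)}$ we have $G^m\le\Phi^{j(r+1)}(F)$, so $\rk(G)=\rk(G/G^m)$ by~(E).

Now $\rk(G/G^m)>r$ holds if and only if $G/G^m$ involves a finite group $B$ of exponent dividing $m$ with $\dd(B)=r+1$. By (B) there are only finitely many such~$B$. The conjunction of the corresponding sentences $\psi_{B,m}$ and of the $\varrho_{p,r}$, $p\in\pi$, has the required property.
\end{proof}

The following observation shows that the quantifier complexity cannot be lowered.

\begin{prop}\label{prop:optimal}
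Let $r\in\N$. Within the class of abelian pro-$p$ groups, neither $\rk(G)\le r$ nor $\rk(G)=r$ can be expressed by an $\exists\forall$-sentence. If $r\ge2$, then $\rk(G)=r$ cannot be expressed by an $\forall\exists$-sentence either.
\end{prop}

\begin{proof}
Let $s\ge1$. The group $\Z_p^{\,s}\times\mathbb Q_p$ is the union of a chain of copies of $\Z_p^{\,s+1}$, and $\forall\exists$-sentences are preserved under unions of chains. By Szmielew's theorem \cite[Appendix~A.2]{Ho}, the theory of a non-trivial torsion-free abelian group $A$ is determined by the indices $|A:\ell A|$ for primes~$\ell$. So $\Z_p^{\,s}\times\mathbb Q_p$ is elementarily equivalent to $\Z_p^{\,s}$. Hence every $\forall\exists$-sentence true in $\Z_p^{\,s+1}$ is true in~$\Z_p^{\,s}$. Taking $s=r$ and passing to negations gives the first assertion; taking $s=r-1$ gives the second.
\end{proof}

\section{Finite axiomatizability of the dimension}\label{sec:dim}

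As in \cite{CK}, we read off the dimension from the number of generators and the torsion of a powerful subgroup. In our setting this subgroup need not be definable, so we work with a definable set that contains it.

\begin{prop}\label{prop:dim}
For every $d\in\N_0$ there is an $\forall\exists$-sentence $\delta_d$, depending only on $p,r,d$, with the following property. Let $H$ be a profinite group such that $\rk_p(H)\le r$ and $H\models\forall x\colon\neg\omega(x^n)$. Then $H\models\delta_d$ if and only if $\dim_p(H)\le d$.
\end{prop}

\begin{proof}
Put $Q=\mathrm O_{p'}(H)$ and $F=K(H)/Q$. By Proposition~\ref{prop:omega}(ii), the exponent of $H/K(H)$ divides $n|\GL_r(p)|$. Choose $i=i(p,r)\ge r$ such that $|L:L^{p^2}|\le p^i$ for all pro-$p$ groups $L$ of rank at most $r$, and put $m=n|\GL_r(p)|p^i$.

Let $U$ be a Sylow pro-$p$ subgroup of~$H^m$. It is open in a Sylow pro-$p$ subgroup of $H$, so $\dim U=\dim_p(H)$. It maps isomorphically onto $H^mQ/Q$, a normal subgroup of $F$ contained in~$F^{p^i}$. Note that $F^{p^i}$ acts trivially on every $F$-set with at most $p^i$ elements. Hence $U/U^{p^2}$ is abelian, and $U$ is powerful. By (E), the set $\Omega=\{u\in U\mid u^p=1\}$ satisfies
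\begin{equation}\label{eq:dim}
  |\Omega|=p^{\dd(U)-\dim U}\le p^r.
\end{equation}
For the same reason $\Omega$ is central in $U$, so it is an elementary abelian subgroup.

The group $H^mQ/Q$ is generated by the images of $r$ elements $u_1,\dots,u_r$, each the $m$th power of a $p$-element of~$H$. After conjugating them by elements of $H^m\cap Q$, we may assume that they lie in~$U$. As $U$ is powerful,
\[
  U=\langle u_1\rangle\cdots\langle u_r\rangle\qquad\text{and}\qquad U^p=\langle u_1^{\,p}\rangle\cdots\langle u_r^{\,p}\rangle.
\]
Let $Y$ be the set of products of $r$ $m$th powers in $H$, and let $Z$ be the set of products of $r+1$ $(pm)$th powers. Both are existentially definable, and
\[
  U\subseteq Y\subseteq H^m\subseteq UQ,\qquad Z\subseteq U^pQ.
\]
Let $m'$ be the $p'$-part of~$m$. For $v\in H^m$ we claim that $v\in U^pQ$ if and only if $v^{m'}\in Z$. If $v\in U^pQ$, then the $p$-part of $v^{m'}$ is conjugate to an element of $U^p$, and its $p'$-part is a $(pm)$th power; so $v^{m'}\in Z$. The converse holds because $UQ/U^pQ$ is a $p$-group.

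For $a,b\in\N_0$ we conclude:
\begin{itemize}
\item[$\circ$] $\dd(U)\le a$ if and only if, for all $x_0,\dots,x_{p^a}\in Y$, there are $s<t$ with $(x_s^{-1}x_t)^{m'}\in Z$;
\item[$\circ$] $|\Omega|\ge p^b$ if and only if $Y$ contains a subgroup isomorphic to $C_p^{\,b}$, by Sylow's theorem in~$H^m$.
\end{itemize}
The first condition is expressed by an $\forall\exists$-sentence, the second by an existential one. By \eqref{eq:dim}, we have $\dim U\le d$ if and only if there is $b\in\{0,\dots,r\}$ with $|\Omega|\ge p^b$ and $\dd(U)\le d+b$. We take for $\delta_d$ the resulting disjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\tau_{p,r,d}$ be the conjunction of $\varrho_{p,r}$ and the following sentence:
\begin{quote}
for every $\mathbf a$, if $H(\mathbf a)$ is a subgroup and $H(\mathbf a)\models\forall x\colon\neg\omega(x^n)$, then $H(\mathbf a)\models\delta_d$.
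\end{quote}
The premise is universal, so $\tau_{p,r,d}$ is an $\forall\exists$-sentence.

If $\rk_p(G)\le r$ and $\dim_p(G)\le d$, then the same bounds hold for all subgroups of~$G$. Hence $G\models\tau_{p,r,d}$, by Theorem~\ref{thm:rank} and Proposition~\ref{prop:dim}.

Conversely, suppose that $G\models\tau_{p,r,d}$. Then $\rk_p(G)\le r$, and the proof of Theorem~\ref{thm:rank} provides a subgroup $H=H(\mathbf a)$ which contains a Sylow pro-$p$ subgroup of $G$ and satisfies~\eqref{eq:tame}. Proposition~\ref{prop:omega}(i), applied to $H$, shows that $H\models\forall x\colon\neg\omega(x^n)$. Therefore $H\models\delta_d$, and $\dim_p(G)=\dim_p(H)\le d$.
\end{proof}

\end{document}
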